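\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\qp}{\mathbf Q_p}
\newcommand{\zp}{\mathbf Z_p}
\newcommand{\cp}{\mathbf C_p}
\newcommand{\PP}{\mathbf P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
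\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The de Rham complex of the Drinfeld coverings]
{The de Rham complex of the Drinfeld coverings and the $p$-adic Langlands
correspondence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dospinescu and Le Bras, conjectured by
Breuil and Strauch, which expresses the de Rham complex of Drinfeld's tower for
$\mathrm{GL}_2(\qp)$ in terms of the $p$-adic local Langlands correspondence.
The proof covers every prime, every level and every Hodge filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The supercuspidal part of the classical local Langlands correspondence for
$G=\mathrm{GL}_2(\qp)$ can be read off from the $\ell$-adic cohomology of
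Drinfeld's tower \cite{Ca}. Colmez's construction of the $p$-adic
correspondence \cite{Co1} uses $(\varphi,\Gamma)$-modules and makes no reference
to this tower. Breuil and Strauch nevertheless predicted that the de Rham
complex of the tower realizes the locally analytic representations attached to
de Rham representations of supercuspidal type. Dospinescu and Le Bras proved
this in \cite{DL}. We give here a much shorter proof of their two main theorems.

\subsection{The main results}

Let $D$ be the quaternion division algebra over $\qp$, and let
$\Omega=\PP-\PP(\qp)$ be Drinfeld's half-plane, with coordinate $z$. Let
$\breve{\mathcal M}_n$ be Drinfeld's space of level $1+p^n\cO_D$, and let
$\Sigma_n$ be the model over $\qp$ of $p^{\Z}\backslash\breve{\mathcal M}_n$
given by the Weil descent datum. It carries an action of $G\times D^*$.

Fix an absolutely irreducible supercuspidal representation $\pi$ of $G$ with
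trivial central character. Let $\rho$ be its Jacquet--Langlands transfer to
$D^*$, and let $M(\pi)$ be the $(\varphi,\mathcal G_{\qp})$-module of rank $2$
attached to it by the classical correspondence (in Tate's normalization) and
Fontaine's recipe. All three are defined over a finite extension $L$ of $\qp$,
which is our field of coefficients. Put
\[
M_{\dR}=(\overline{\Q}_p\otimes_{\qp^{\rm nr}}M(\pi))^{\mathcal G_{\qp}},
\qquad (-)^\rho=\Hom_{D^*}(\rho,-),
\]
and fix any $n$ such that $\rho$ is trivial on $1+p^n\cO_D$.

Let $\mathcal V(\pi)$ be the set of absolutely irreducible admissible unitary
Banach representations $\Pi$ of $G$ whose space $\Pi^{\sm}$ of smooth vectors
is isomorphic to $\pi$. We write $\Pi^{\an}$ for the locally analytic vectors,
and a star for the strong dual. By \cite{CF}, each line $\cL$ in the plane
$M_{\dR}$ defines a Galois representation $V_\cL$ with Hodge--Tate weights
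$0,1$, with $D_{\rm pst}(V_\cL)=M(\pi)$ and $\mathrm{Fil}^0=\cL$. Let $\Pi_\cL$
be the corresponding Banach representation. The $p$-adic correspondence and its
compatibility with the classical one \cite{Co1,Em,CDP} give the following
classification.
\begin{itemize}
\item[(C)] \emph{The absolutely irreducible admissible unitary Banach
representations that contain $\pi$ are the $\Pi_\cL$, and these belong to
$\mathcal V(\pi)$.}
\end{itemize}
(No subquotient of a unitary principal series contains $\pi$, so only the
non-ordinary representations of \cite{CDP} occur here.)

\begin{theorem}\label{main1}
For every $\Pi\in\mathcal V(\pi)$ there is an isomorphism of topological
$G$-modules
\[
(\cO(\Sigma_n)^\rho)^*\simeq\Pi^{\an}/\Pi^{\sm},
\]
and it is unique up to a scalar.
\end{theorem}

\begin{theorem}\label{main2}
There is an isomorphism of Fr\'echet $G$-modules
\[
H^1_{\dR}(\Sigma_n)^\rho\simeq M_{\dR}^*\otimes_L\pi^*,
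\]
canonical up to a scalar, with the following property. For every line
$\cL\subset M_{\dR}$, the preimage of $\cL^\perp\otimes\pi^*$ in
$\Omega^1(\Sigma_n)^\rho$ is isomorphic to $(\Pi_\cL^{\an})^*$, and the
resulting sequence
\[
0\to\cO(\Sigma_n)^\rho\to(\Pi_\cL^{\an})^*\to\pi^*\to0
\]
is dual to the one given by Theorem~\ref{main1}.
\end{theorem}

These are Theorems 1.2 and 1.4 of \cite{DL}.

\subsection{Overview of the proof}

Throughout the paper we write
\[
E=\cO(\Sigma_n)^\rho,\qquad W=\Omega^1(\Sigma_n)^\rho,\qquad
P_\cL=(\Pi_\cL^{\an})^*,\qquad \g=\mathfrak{pgl}_2 .
\]
As in \cite{DL}, we construct one nonzero map by a global argument and prove
locally that it is bijective. There are four steps.

\emph{Existence.} A Hecke eigenform on a Shimura curve defines an admissible
unitary completion of $W^*$. Its endomorphism algebra embeds in a space of
modular forms, so it has finite length by a theorem of Pa\v sk\=unas and Tung.
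Bounded functions on $\Sigma_n$ are locally constant, and this forces an
irreducible quotient to contain $\pi$. We get a nonzero map
$\Phi:(\Pi_\cL^{\an}/\pi)^*\to E$ for some $\cL$. This replaces the
local-global compatibility theorem in the appendix of \cite{DL} and the
construction of a form with prescribed residual representation.

\emph{The coordinate.} Up to an explicit Lie algebra computation, this step
rests on one remark: a bounded operator between unitary representations is zero
if conjugation by $\mat p001$ multiplies it by a scalar of absolute value
different from $1$. We apply it to the analogues of all the vector fields
$z^k\,d/dz$, $k\in\Z$. This shows at once that $Q=(\Pi_\cL^{\an}/\pi)^*$ does
not depend on $\cL$ and that it carries an invertible ``multiplication by $z$''.

\emph{Surjectivity.} The image of $\Phi$ is then stable under $\cO(\Omega)$.
It contains a generic frame of the vector bundle whose sections are $E$. This
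frame and one translate of it generate $E$. Neither the Lubin--Tate bundles nor
the passage from dense image to surjectivity in \cite[\S10]{DL} is needed.

\emph{Injectivity and the Hodge filtration.} The space $W$ is the space of Lie
algebra cocycles $Z^1(\g,E)$. A connecting homomorphism shows that
$H^1(\g,Q)\simeq M_{\dR}\otimes\pi^*$, with $P_\cL$ mapping onto
$\cL\otimes\pi^*$. The fact about bounded functions shows that $\Phi$ kills none
of these subspaces. This replaces Colmez's $p$-adic Kirillov model
\cite[\S\S7, 11]{DL} and the global computation of de Rham cohomology
\cite[\S4]{DL}.

\subsection{Earlier work and results used}

Besides (C), we use the basic geometry of the tower, the \v Cerednik--Drinfeld
theorem, Berger's differential equation, and Colmez's sheaf on $\PP(\qp)$ with
its infinitesimal action. These are also inputs of \cite{DL}. The one
substantial additional input is the general finiteness theorem of
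\cite{Pa,PT}, which does not involve the tower. Each input is stated where it
is needed. Emerton's theorem \cite{Em} and the $p$-adic Kirillov model enter
only through the published proof of (C). No result of \cite{DL} or of Colmez's
companion paper \cite{Co2} is assumed. In particular we prove, and do not
quote, that $Q$ is independent of $\cL$.

Several ideas do come from those two papers. The general strategy, the use of
matrix coefficients of modular forms, the use of Cauchy transforms and the final
argument by divisibility by $t$ are from \cite{DL}. The independence of $Q$, its
link with the infinitesimal action, the operator $z$ and Lemma~\ref{bijective}
are due to Colmez \cite{Co1,Co2}. Lemma~\ref{scaling} is a variant, without the
duality pairing, of a trick of his that also appears in \cite[\S8]{DL}.
Theorem~\ref{H1} is found in dual form in both papers. Bounded functions on the
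tower are exploited in \cite{CDN}. The first half of the proof of
Proposition~\ref{simple} is close to Taylor's work \cite{Ta}; for that point
\cite{DL} uses \cite{Ko}. Finally, Pan \cite{Pan} has obtained the description
of $\Pi^{\an}$ for representations occurring in completed cohomology, using
perfectoid modular curves and Sen theory; see also \cite{QS}.

\subsection{Plan of the paper}

Section~\ref{geometry} treats functions on $\Sigma_n$, and
Section~\ref{global} is the global step. Sections~\ref{sheaves} and~\ref{Q}
construct $Q$ and its operator $z$. Surjectivity is proved in
Section~\ref{surj}. Section~\ref{inj} proves injectivity and the two theorems.

\section{Notation and conventions}\label{notation}

\begin{enumerate}
\item We put $w=\mat0110$, $\alpha=\mat p001$ and $\tau_x=\mat1x01$, and we
denote by $B$ the upper triangular subgroup. The Lie algebra $\g$, taken over
$L$, has the basis $u^+=\mat0100$, $a^+=\mat1000$, $u^-=\mat0010$, with
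$[a^+,u^\pm]=\pm u^\pm$ and $[u^+,u^-]=2a^+$. Conjugation by $w$ exchanges
$u^+$ and $u^-$ and sends $a^+$ to $-a^+$. We write $\Dist(-)$ for locally
analytic distributions.

\item Morphisms of topological $G$-modules are continuous. We use the open
mapping theorem for LF-spaces. We also use that a linear map with closed graph
from a Fr\'echet space to an LF-space factors continuously through one of its
Fr\'echet steps \cite[\S8]{Sch}.

\item\label{banach} Let $\Pi$ be an admissible unitary Banach representation
with trivial central character, and put $P=(\Pi^{\an})^*$. By \cite{ST},
$\Pi^{\an}$ is admissible and $P$ is a reflexive Fr\'echet space with a
separately continuous action of $\Dist(G)$. The map from the Banach space
$\Pi^*$ to $P$ is continuous with dense image. The map $\g\otimes P\to P$ is a
morphism of coadmissible modules, so its image is closed. Hence
\[
\g P=(\Pi^{\an}/\Pi^{\sm})^*,\qquad P/\g P=(\Pi^{\sm})^*.
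\]

\item A \emph{module with coordinate} is a $\g$-module $A$ on which $u^+$ is
injective, together with a linear bijection $z:A\to A$ such that
\begin{equation}\label{coord}
a^+=zu^+,\qquad u^-=-z^2u^+,\qquad u^+z=a^+-1 .
\end{equation}
The last relation determines $z$. Therefore every $\g$-linear map between two
such modules commutes with $z$.

\item We denote by $Z^1(\g,A)$ the space of linear maps $c:\g\to A$ with
$c([X,Y])=Xc(Y)-Yc(X)$. If $G$ acts compatibly on $A$, it acts on cocycles by
$(gc)(X)=g\,c(g^{-1}Xg)$. For $X\in\g$, the cocycle $Xc$ is the coboundary of
$c(X)$. Thus $\g$ kills $H^1(\g,A)$.
\end{enumerate}

\begin{lemma}\label{cocycles}
If $A$ is a module with coordinate, then $c\mapsto c(u^+)$ is a bijection
$Z^1(\g,A)\to A$. The cocycle with $c(u^+)=x$ has $c(a^+)=zx$ and
$c(u^-)=-z^2x$.
\end{lemma}

\begin{proof}
By \eqref{coord} we have $u^+z^k=z^ku^+-kz^{k-1}$. The cocycle relation for
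$(a^+,u^+)$ reads $u^+c(a^+)=u^+zx$. Granting it, the relation for $(u^+,u^-)$
reads $u^+c(u^-)=-u^+z^2x$. So these two relations are equivalent to the stated
formulas. The third then reads $z^2x=-zu^+z^2x+z^2u^+zx$, which holds.
\end{proof}

\section{Functions on the Drinfeld coverings}\label{geometry}

\subsection{Recollections}

We use the following standard facts.
\begin{itemize}
\item The map $\Sigma_n\to\Omega$ is a $G$-equivariant finite \'etale Galois
covering with group $D^*/p^{\Z}(1+p^n\cO_D)$, and the centre of $G$ acts through
that of $D^*$ \cite{Dr,BC,RZ}.
\item If $U'$ is the preimage of an affinoid $U\subset\Omega$, an open subgroup
of $G$ stabilizes $U'$ and acts continuously on $\cO(U')$ (see \cite{Fa}, or
\cite[Cor.~7.2]{Ta}).
\item The group $G$ permutes the geometric connected components of $\Sigma_n$
transitively, and $D^*$ acts on them through the reduced norm \cite{St,FGL}.
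\item Since $\Sigma_n$ is a smooth Stein curve, $E$ and $W$ are nuclear
Fr\'echet spaces, $dE$ is closed in $W$, and $H^1_{\dR}(\Sigma_n)^\rho=W/dE$
\cite{GK}.
\end{itemize}
As $\dim\rho>1$, the third fact shows that $d$ is injective on $E$.

The representations $E^*$ and $W^*$ are locally analytic. Indeed, the vector
field attached to a small $X\in M_2(\qp)$ lifts to a derivation of $\cO(U')$ of
small norm. Its exponential differs from the action of $\exp X$ by an element of
the finite group $\mathrm{Aut}(U'/U)$. By continuity this element is trivial
when $X$ is small enough.

It follows that $u^+,a^+,u^-$ act on $E$ as $-\frac d{dz}$, $-z\frac d{dz}$,
$z^2\frac d{dz}$. So $E$, with multiplication by $z$, is a module with
coordinate. Since $W=E\,dz$, Lemma~\ref{cocycles} shows that contraction with
these vector fields is a $G$-isomorphism
\begin{equation}\label{W}
W\simeq Z^1(\g,E),
\end{equation}
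which sends $df$ to the coboundary of $f$. In particular $\g W\subset dE$, and
all vectors of $(W/dE)^*\subset W^*$ are smooth.

\subsection{Bounded functions}

\begin{lemma}\label{liouville}
For $\Pi$ as in \S\ref{notation}(\ref{banach}), every $G$-morphism
$(\Pi^{\an})^*\to E$ is zero.
\end{lemma}

\begin{proof}
Let $f\in E$ be the image of an element of $\Pi^*$. The $G$-orbit of $f$ is
bounded in $E$. The translates of one affinoid cover $\Sigma_n$, so the
coordinates of $f$ are bounded functions on $\Sigma_n$. The coefficients of
their characteristic polynomials over $\cO(\Omega)$ are then bounded on
$\Omega$.

A bounded analytic function on $\Omega$ is constant. To see this, cover
$\PP(\qp)$ by disjoint discs of radius $\varepsilon$: the polar parts in the
Mittag-Leffler decomposition are uniformly $O(\varepsilon)$ on any fixed
affinoid. Hence $df=0$, and so $f=0$. We conclude by density of $\Pi^*$.
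\end{proof}

\subsection{Submodules of $E$}

The submodule in the next statement is not assumed to be closed.

\begin{proposition}\label{simple}
If a nonzero $\cO(\Omega)$-submodule $I\subset E$ is stable under $G$ and
$\frac d{dz}$, then $I=E$.
\end{proposition}

\begin{proof}
Elements of $E$ are $D^*$-equivariant functions from $\Sigma_n$ to
$\rho^\vee$. They are the sections of a $G$-equivariant vector bundle
$\mathcal E$ on $\Omega_L$ of rank $m=\dim\rho$. Embed $L$ in $\cp$. For
$x\in\Sigma_n(\cp)$, let $I_x\subset\rho^\vee\otimes_L\cp$ be the span of the
values $f(x)$, $f\in I$.

If a linear form $\lambda$ kills $I_x$, then for $f\in I$ all derivatives of
$\lambda\circ f$ vanish at $x$. So $\lambda\circ f$ vanishes on the component of
$x$. Hence $I_x$ depends only on this component. Since $I_{gx}=I_x$ for
$g\in G$, it does not depend on $x$ at all. It is therefore stable under $D^*$.
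Being nonzero, it is all of $\rho^\vee\otimes_L\cp$.

Thus there are $f_1,\dots,f_m\in I$ that form a basis of one fibre of
$\mathcal E$. They form a basis of every fibre outside a countable set
$F\subset\Omega(\cp)$. As $\qp$ is uncountable, there is $b\in\qp$ with
$F\cap(F+b)=\emptyset$. The $f_i$ and the $\tau_bf_i$ define a surjection of
sheaves $\cO^{2m}\to\mathcal E$. It is surjective on global sections because
$\Omega$ is Stein.
\end{proof}

\section{Construction of a $G$-equivariant morphism}\label{global}

\begin{theorem}\label{existence}
After a finite extension of $L$, there exist a line $\cL\subset M_{\dR}$ and a
nonzero $G$-morphism $\g P_\cL\to E$.
\end{theorem}

\subsection{A criterion for finite length}

We recall the following from \cite[\S\S4--5]{Pa}. An admissible unitary Banach
representation of $G$ with trivial central character is a finite direct sum of
representations, each belonging to a single block. A block has an associated
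ring $\mathsf E$, and an exact faithful contravariant functor $\mathsf m$ from
its Banach representations to finitely generated $\mathsf E[1/p]$-modules. The
centre of $\mathsf E$ acts on these representations by $G$-endomorphisms,
compatibly with $\mathsf m$. For every $p$ and every block, $\mathsf E$ is a
finite module over its centre \cite[Thm.~1.1]{PT}.

\begin{lemma}\label{length}
Let $\cB$ be an admissible unitary Banach representation of $G$ with trivial
central character. If $\dim_L\End_G(\cB)<\infty$, then $\cB$ has finite length.
\end{lemma}

\begin{proof}
We may assume that $\cB$ lies in one block. Then $\mathsf m(\cB)$ is finite over
the centre of $\mathsf E[1/p]$, which acts through $\End_G(\cB)$. So
$\mathsf m(\cB)$ has finite dimension, and this dimension bounds the length of
$\cB$.
\end{proof}

\subsection{Uniformization}

Choose a prime $\ell\ne p$. Let $\mathbf B$ and $\bar{\mathbf B}$ be the
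quaternion algebras over $\Q$ ramified at $\{p,\ell\}$ and at
$\{\infty,\ell\}$, identified away from $p$ and $\infty$. Let
$K^p\subset\bar{\mathbf B}^*(\mathbf A_f^p)$ be a sufficiently small compact
open subgroup. Let $\mathrm{Sh}$ be the Shimura curve of $\mathbf B$ of level
$(1+p^n\cO_D)K^p$, taken over $\qp$, and put
\[
Y=\bar{\mathbf B}^*(\mathbf A_f^p)/K^p,\qquad
\cX=\bar{\mathbf B}^*(\Q)\backslash(G\times Y).
\]
The space $\cX$ is a finite union of compact quotients of $G$ by discrete
subgroups. So the space $\mathcal C(\cX)$ of continuous $L$-valued functions is
an admissible unitary representation of $G$.

The \v Cerednik--Drinfeld theorem \cite{Dr,BC,RZ} identifies
$\bar{\mathbf B}^*(\Q)\backslash(\breve{\mathcal M}_n\times Y)$ with the
analytification of $\mathrm{Sh}$ over $\breve{\Q}_p$. The identification
respects descent data, the action of $D^*$ and the Hecke operators away from
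$p$. (Since $\pi$ and $\rho$ are self-dual, conventions on contragredients do
not matter.) Hence
\[
\mathcal H:=\Omega^1(\mathrm{Sh})^\rho=
\{\omega:Y\to W\mid\omega(\gamma y)=\gamma\,\omega(y)
\text{ for }\gamma\in\bar{\mathbf B}^*(\Q)\}.
\]

This space has finite dimension, and it is nonzero. Indeed, it contains
$W^\Lambda$, where $\Lambda$ is the stabilizer of a point of $Y$. The image of
$\Lambda$ in $\mathrm{PGL}_2(\qp)$ is discrete, cocompact and torsion-free, so
$\Lambda\backslash\Omega$ is a projective curve of genus at least $2$. The
bundle $\mathcal E$ descends to this curve with its connection, so it has
degree $0$ there. The Riemann--Roch theorem gives $W^\Lambda\neq0$.

Matrix coefficients give a Hecke-equivariant isomorphism
\begin{equation}\label{frob}
\mathcal H\simeq\Hom_G(W^*,\mathcal C(\cX)),\qquad
\phi_\omega(l)(g,y)=l(g^{-1}\omega(y)).
\end{equation}
The map $\phi_\omega$ is continuous because the $g^{-1}\omega(y)$ form a compact
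subset of $W$. Conversely, given $\phi$, we recover $\omega(y)\in W=W^{**}$ as
the form $l\mapsto\phi(l)(1,y)$.

\subsection{Proof of Theorem~\ref{existence}}

Enlarge $L$ and choose an eigenvector $\omega\in\mathcal H$ for the unramified
Hecke operators. Its eigenvalues are those of an infinite-dimensional
automorphic representation of $\mathbf B^*$ with component $\rho$ at $p$.

Let $\cB\subset\mathcal C(\cX)$ be the closure of $\phi_\omega(W^*)$. It is
nonzero, admissible and unitary, its central character is trivial, and it lies
in the same Hecke eigenspace. Smooth vectors of $\mathcal C(\cX)$ are classical
automorphic forms on $\bar{\mathbf B}^*$. By the Jacquet--Langlands
correspondence and strong multiplicity one, $\cB^{\sm}$ is therefore a sum of
copies of $\pi$.

By \eqref{frob}, composition with $\phi_\omega$ embeds $\End_G(\cB)$ in
$\mathcal H$. So $\cB$ has an irreducible quotient $\Pi$, by
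Lemma~\ref{length}. After enlarging $L$ we may take $\Pi$ absolutely irreducible
\cite{DS}. Since $W^*$ is locally analytic, the nonzero map $W^*\to\Pi$ factors
continuously through $\Pi^{\an}$. Its transpose is a nonzero morphism
\[
\Psi:P=(\Pi^{\an})^*\to W .
\]
By Lemma~\ref{liouville}, $\Psi(P)$ is not contained in $dE$. So $W^*\to\Pi$ is
nonzero on the smooth representation $(W/dE)^*$. Hence $\cB^{\sm}\to\Pi$ is
nonzero and $\Pi$ contains $\pi$. By (C), $\Pi=\Pi_\cL$ for some $\cL$.

Finally, $\Psi(\g P)=\g\Psi(P)$ lies in $dE\simeq E$. It is nonzero because
$u^+$ is injective on $W$.\qed

\section{$(\varphi,\Gamma)$-modules and sheaves on $\PP(\qp)$}\label{sheaves}

\subsection{The $p$-adic differential equation}

Let $\cR$ be the Robba ring over $L$ in the variable $T$, and put
$t=\log(1+T)$. Let $\nabla$ denote the infinitesimal action of
$\Gamma\simeq\zp^*$. A $(\varphi,\Gamma)$-module $\Delta$ over $\cR$ is an
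LF-space. It is the union, for small $r>0$, of its models $\Delta^r$ over the
annuli $0<v_p(T)\le r$. Each $\Delta^r$ is a Fr\'echet space that has a
continuous norm and is dense in $\Delta$.

Put $\Delta_\cL=D_{\rm rig}(V_\cL)$. Choose a finite Galois extension $K/\qp$
whose inertia group acts trivially on $M(\pi)$. Put $K_\infty=K(\mu_{p^\infty})$
and $J=\Gal(K_\infty/\qp(\mu_{p^\infty}))$. Let $K_0$ and $K_0'$ be the maximal
unramified subfields of $K$ and $K_\infty$. The ring
$\cR_K=\mathbf B^\dagger_{{\rm rig},K}$ is a Robba ring over $K_0'$.

By Berger's theory \cite{Be1,Be2}, the $(\varphi,\Gamma)$-module
\[
N=\bigl(\cR_K\otimes_{K_0}M(\pi)^{\mathcal G_K}\bigr)^{J}
\]
is stable under the connection $\partial=t^{-1}\nabla$, which acts on the first
factor. Moreover $tN\subset\Delta_\cL\subset N$, and localization at the zeros
of $t$ gives identifications
\begin{equation}\label{berger}
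N/tN=(\cR/t)\otimes_LM_{\dR},\qquad \Delta_\cL/tN=(\cR/t)\otimes_L\cL .
\end{equation}
The first identification does not depend on $\cL$. For small $r$, the subspace
$\Delta_\cL^r$ is closed in $N^r$.

\begin{lemma}\label{bijective}
The operator $\partial$ is a topological automorphism of $N$.
\end{lemma}

\begin{proof}
The kernel and cokernel of $\partial$ on $\cR_K$ are the de Rham cohomology
groups of a Robba ring. They are $K_0'$-lines, spanned by the $J$-invariant
classes $1$ and $dT/T$. So the kernel and cokernel on $N$ are both isomorphic to
$(K_0'\otimes_{K_0}M(\pi)^{\mathcal G_K})^J$. This space consists of vectors of
$M(\pi)$ fixed by $\Gal(\overline{\Q}_p/\qp^{\rm ab})$. It is zero, because the
Weil representation of $\pi$ is absolutely irreducible of dimension $2$. The
open mapping theorem finishes the proof.
\end{proof}

\subsection{Colmez's sheaf}

We have $\det V_\cL=\chi_{\rm cyc}$. We use the following properties of
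Colmez's construction. The first two are in \cite[Ch.~V]{Co1} (see also
\cite{CD}), and the third is the main result of \cite{Do}.
\begin{itemize}
\item There is a $G$-equivariant sheaf $U\mapsto\Delta_\cL\boxtimes U$ on the
compact open subsets of $\PP(\qp)$, on which the centre acts trivially. Its
sections over $\zp$ are $\Delta_\cL$. For $k\geq0$, $a\in\zp^*$ and $b\in\zp$,
the matrix $\mat{p^ka}b01$ acts on them by $(1+T)^b\varphi^k\sigma_a$.
\item The action of $G$ on the LF-space $\cD_\cL=\Delta_\cL\boxtimes\PP$ extends
to a separately continuous action of $\Dist(G)$, and there is an exact sequence
of topological $\Dist(G)$-modules
\begin{equation}\label{colmez}
0\to P_\cL\to\cD_\cL\to\Pi_\cL^{\an}\to0 .
\end{equation}
\item The action of $\g$ commutes with restriction to open subsets. On
$\Delta_\cL$ it is given by
\begin{equation}\label{lie}
u^+=t,\qquad a^+=t\partial,\qquad u^-=-t\partial^2 .
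\end{equation}
\end{itemize}
Sections are always extended by zero. We view $\cD_\cL$ inside $N\oplus N$
through
\[
x\mapsto(x_1,x_2)=(\Res_{\zp}x,\ \Res_{\zp}wx).
\]
It is then the closed subspace of $\Delta_\cL\oplus\Delta_\cL$ defined by
$\Res_{\zp^*}x_2=w\Res_{\zp^*}x_1$.

By \S\ref{notation}(2), the Fr\'echet space $P_\cL$ maps continuously to
$\Delta^r_\cL\oplus\Delta^r_\cL$ for small $r$. Its image is closed by
\eqref{colmez}. Hence
\begin{equation}\label{radius}
P_\cL\text{ is a closed subspace of }N^r\oplus N^r\text{ for all small }r.
\end{equation}

\subsection{A subsheaf that does not depend on $\cL$}

By \eqref{lie} we have $\g\Delta_\cL\subset tN$. For $x\in N$ we have
$tx=a^+(tx)-u^+(t\partial x)$. So $\g\Delta_\cL=tN$. Thus
$U\mapsto\g(\Delta_\cL\boxtimes U)$ is a $G$-equivariant subsheaf whose sections
over $\zp$ are $tN$. Its sections over $i+p^k\zp\subset\zp$ are
$(1+T)^i\varphi^k(tN)$. In particular, its restriction to $\zp$ does not depend
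on $\cL$.

\begin{proposition}\label{S}
The subspace $\cS=\g\cD_\cL=\cD_\cL\cap(tN\oplus tN)$ of $N\oplus N$, and the
action of $G$ on it, do not depend on $\cL$.
\end{proposition}

\begin{proof}
Take two lines, and denote the two actions by $\cdot_1$ and $\cdot_2$.

We first show that the two actions of $\mat10c1$ on $tN$ agree for all small
$c$. The group $\mat10{p\zp}1$ stabilizes $\zp$, so we can define
\[
\beta(\mu,x)=\mu\cdot_1(tx)-\mu\cdot_2(tx)\in N
\qquad(\mu\in\Dist(p\zp),\ x\in N).
\]
This map is separately continuous. By \eqref{lie} it vanishes when $\mu$ is a
power of $u^-$. Fix $x$. The map $\beta(\cdot,x)$ factors through some $N^r$,
which has a continuous norm, and $\mu\mapsto\|\beta(\mu,x)\|$ is then a
continuous seminorm. For any given continuous seminorm on $\Dist(p\zp)$, the
series $\sum_j(cu^-)^j/j!$ converges to the Dirac mass $\delta_c$ when $c$ is
small, as one sees on Amice transforms. Hence $\beta(\delta_c,x)=0$ for all $c$
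in some $p^k\zp$, where $k$ may depend on $x$.

For fixed $k$, this condition on $x$ defines a closed subspace of $N$. By
Baire's theorem, one of these subspaces contains a given $N^r$. By density it is
all of $N$. This proves the claim.

Now let $g\in G$, and let $s\in\zp$ satisfy $gs\in\zp$. Call $(g,s)$ \emph{good}
if the two actions of $g$ agree on the sections of the subsheaf over some
neighbourhood of $s$. Good pairs are stable under composition and inversion. So
the $g$ fixing $0$ for which $(g,0)$ is good form a subgroup of the lower
triangular group. This subgroup contains the centre, the matrices $\mat a001$
with $a\in\zp-\{0\}$, and the matrices $\mat10c1$ with $c$ small. It is
therefore the whole lower triangular group. The pairs $(\tau_s,0)$ are good, and
$\tau_{gs}^{-1}g\tau_s$ fixes $0$. So every pair is good.

In the two charts $\zp$ and $w\zp$, both the gluing map and the action of $G$
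are given locally by such pairs. The proposition follows.
\end{proof}

\section{The $G$-module $Q$ and its coordinate}\label{Q}

\subsection{The operator $z$ on $\cS$}

By Lemma~\ref{bijective}, the formula $\zeta(tx)=t\partial x$ defines a
bijection $\zeta$ of $tN$. From \eqref{lie} and $\partial t=1$ we get
\[
u^+\zeta=a^+-1,\qquad u^-\zeta^{-1}=-a^+-1\qquad\text{on }tN.
\]
The operators $u^\pm$ are injective on $tN$, so $\zeta$ commutes with
$\Res_{\zp^*}$. Conjugating the first relation by $w$ and comparing with the
second gives $w\zeta w=\zeta^{-1}$ on $\Res_{\zp^*}(tN)$. Therefore
\[
z(x_1,x_2)=(\zeta x_1,\zeta^{-1}x_2)
\]
is a bijection of $\cS$, and $u^+z=a^+-1$. For $x\in\cD_\cL$ and $k\in\Z$ we
have
\begin{equation}\label{witt}
z^ku^+x=(t\partial^kx_1,\,-t\partial^{2-k}x_2).
\end{equation}
In particular $u^+$ is injective on $\cD_\cL$, and
\begin{equation}\label{onD}
a^+=zu^+,\qquad u^-=-z^2u^+\qquad\text{on }\cD_\cL .
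\end{equation}
Thus $\cS$ is a module with coordinate. The element $\alpha$ commutes with
$a^+$ and satisfies $\alpha u^+=pu^+\alpha$. Hence $\alpha z=p^{-1}z\alpha$.

\subsection{A scaling argument}

\begin{lemma}\label{scaling}
Let $\cL,\cL'$ be lines, and let $F:P_\cL\to\cD_{\cL'}$ be a continuous linear
map such that $\alpha F=cF\alpha$ with $|c|\ne1$. Then
$F(P_\cL)\subset P_{\cL'}$.
\end{lemma}

\begin{proof}
The composite $\bar F:\Pi_\cL^*\to P_\cL\to\cD_{\cL'}\to\Pi_{\cL'}$ is a bounded
operator between Banach spaces on which $\alpha$ acts isometrically. So
$\|\bar F\|=|c|\,\|\bar F\|$, and $\bar F=0$. We conclude by \eqref{colmez} and
the density of $\Pi_\cL^*$ in $P_\cL$.
\end{proof}

\begin{theorem}\label{independence}
The subspace $Q=\g P_\cL$ of $\cS$ does not depend on $\cL$, and it is stable
under $z$ and $z^{-1}$.
\end{theorem}

\begin{proof}
Let $\cL,\cL'$ be any two lines. By \eqref{witt}, the map
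$z^ku^+:P_\cL\to\cS\subset\cD_{\cL'}$ is continuous. Lemma~\ref{scaling}, with
$c=p^{1-k}$, gives $z^ku^+P_\cL\subset P_{\cL'}$ for $k\ne1$. In particular
$u^\pm P_\cL\subset P_{\cL'}$. Since $2zu^+=[u^+,u^-]$, the inclusion also holds
for $k=1$.

So $A=\sum_{k\in\Z}z^ku^+P_\cL$ is contained in $P_{\cL'}$, and it is stable
under $z^{\pm1}$. By \eqref{onD} and the identity $1=a^+-u^+z$ we get
\[
\g P_\cL\subset A\subset\g A\subset\g P_{\cL'} .
\]
Exchanging $\cL$ and $\cL'$ shows that these inclusions are equalities.
\end{proof}

By the closed graph theorem, the Fr\'echet topology of $Q$ does not depend on
$\cL$, and $z^{\pm1}$ are continuous on $Q$. So $Q$ is a module with coordinate,
and for every $\cL$ we have
\begin{equation}\label{PQ}
Q=(\Pi_\cL^{\an}/\Pi_\cL^{\sm})^*,\qquad P_\cL/Q\simeq\pi^*.
\end{equation}

\begin{corollary}\label{notinS}
The space $P_\cL$ is not contained in $\cS$.
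\end{corollary}

\begin{proof}
Suppose that it is. Then $z:P_\cL\to\cD_\cL$ is defined. Its graph is given by
the equation $u^+y=(a^+-1)x$, so it is continuous. By Lemma~\ref{scaling},
$zP_\cL\subset P_\cL$. The identity $1=a^+-u^+z$ now gives $P_\cL=\g P_\cL$,
which contradicts \eqref{PQ}.
\end{proof}

\begin{corollary}\label{Phi}
There is a nonzero $G$-morphism $\Phi:Q\to E$.
\end{corollary}

\begin{proof}
Over some finite extension $L'$ of $L$, Theorems~\ref{existence}
and~\ref{independence} give a nonzero element of
$\Hom_G(Q\otimes L',E\otimes L')=\Hom_G(Q,E)\otimes L'$.
\end{proof}

\section{Surjectivity of $\Phi$}\label{surj}

For $\mu\in\Dist(\zp)$ put $C_\mu(z)=\int_{\zp}(z-x)^{-1}\mu(x)$. We use the
classical description of functions on $\Omega$ as Cauchy transforms \cite{Mo}:
the map $\mu\mapsto C_\mu\in\cO(\Omega)$ is continuous, and every element of
$\cO(\Omega)$ has the form $c+C_\mu+wC_\nu$ with $c\in L$ and
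$\mu,\nu\in\Dist(\zp)$.

\begin{theorem}\label{surjective}
Every nonzero $G$-morphism $\Phi:Q\to E$ is surjective.
\end{theorem}

\begin{proof}
The map $\Phi$ commutes with $\g$, hence with $z$. Its image $I$ is stable under
$G$ and $\frac d{dz}$. By Proposition~\ref{simple} it suffices to show that
$\cO(\Omega)I\subset I$. Since $I$ is stable under $w$, it suffices to show that
$C_\mu I\subset I$ for all $\mu$.

Fix $q\in Q$, and let $\Dist(\zp)$ act on $Q$ through $x\mapsto\tau_x$. The
bilinear map $(\mu,\nu)\mapsto\mu z^{-1}\nu q$ is separately continuous. It is
therefore continuous, since the spaces are Fr\'echet, and it extends to
$\Dist(\zp)\widehat\otimes\Dist(\zp)=\Dist(\zp^2)$. Composing with the
push-forward by $x\mapsto(x,-x)$, we obtain a continuous linear map
$\Theta:\Dist(\zp)\to Q$ with $\Theta(\delta_x)=\tau_xz^{-1}\tau_{-x}q$. Now
\[
\Phi(\Theta(\delta_x))=(z-x)^{-1}\Phi(q).
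\]
Dirac masses span a dense subspace, so $\Phi(\Theta(\mu))=C_\mu\Phi(q)$ for
every $\mu$.
\end{proof}

\section{Injectivity of $\Phi$ and end of the proof}\label{inj}

\subsection{The cocycles of $Q$}

Put $Z=Z^1(\g,Q)$. It is a closed $G$-stable subspace of $\g^*\otimes Q$, so its
dual is locally analytic. By Lemma~\ref{cocycles}, evaluation at $u^+$ is a
homeomorphism from $Z$ to $Q$. We embed $P_\cL$ in $Z$, $G$-equivariantly, by
$x\mapsto(X\mapsto Xx)$. Then $Q\subset P_\cL\subset Z$ and $Z/Q=H^1(\g,Q)$.

\begin{lemma}\label{closed}
The subspace $P_\cL$ is closed in $Z$. If $\cL'\ne\cL$, it does not contain
$P_{\cL'}$.
\end{lemma}

\begin{proof}
On every $\cD_\cL$, the operator $u^+$ is the restriction of the continuous
injection $\theta=(t,-t\partial^2)$ of $N\oplus N$ into itself. By
Lemma~\ref{bijective}, the image of $\theta$ is $tN\oplus tN$, which contains
$Q$. The map $\theta^{-1}:Q\to N\oplus N$ has closed graph. So it maps $Q$
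continuously to $N^r\oplus N^r$ for small $r$. The preimage of $P_\cL$ under
this map is $u^+P_\cL$, which is therefore closed in $Q$ by \eqref{radius}. This
is the first assertion.

As $\theta$ is injective, an inclusion $P_{\cL'}\subset P_\cL$ in $Z$ would also
hold in $N\oplus N$. By \eqref{berger} we have
$\Delta_\cL\cap\Delta_{\cL'}=tN$. We would get $P_{\cL'}\subset\cS$, contrary to
Corollary~\ref{notinS}.
\end{proof}

We need two facts about the smooth representation $\pi$, for which see
\cite{BH}. First, $\pi$ is projective among smooth representations with trivial
central character. Second,
\begin{itemize}
\item[(K)] \emph{any two nonzero smooth $B$-subrepresentations of $\pi^*$ have
nonzero intersection.}
\end{itemize}
This can be checked over $\overline L$. There the restriction of $\pi$ to
$\mat{*}{*}01$ is compactly induced from a nontrivial character $\psi$ of the
unipotent subgroup. So its smooth dual is $\mathrm{Ind}\,\psi^{-1}$. If $f$ is a
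nonzero element of this dual, then some $(1-\tau_x)f$ is a nonzero element of
the irreducible subrepresentation $\text{c-Ind}\,\psi^{-1}$. This proves (K).

\begin{proposition}\label{two}
If $\cL\ne\cL'$, then $Z/Q=P_\cL/Q\oplus P_{\cL'}/Q$.
\end{proposition}

\begin{proof}
The representation $\sigma=(Z/P_\cL)^*$ is locally analytic and killed by $\g$,
so it is smooth. We construct a $B$-equivariant injection
$j:\sigma\to P_\cL/Q\simeq\pi^*$.

Let $\lambda\in\sigma$. By \eqref{PQ} we have
$\lambda(c)=\langle c(u^+),v\rangle$ for a vector $v\in\Pi_\cL^{\an}$, unique
modulo $\Pi_\cL^{\sm}$. Since $\lambda$ kills $P_\cL$, we have $u^+v=0$. Lift
$v$ to $y\in\cD_\cL$ using \eqref{colmez}. Then $u^+y\in P_\cL$, and we set
\[
j(\lambda)=u^+y\bmod Q .
\]

\emph{The map $j$ is well defined.} Two choices of $y$ differ by an element $y'$
with $\g y'\subset P_\cL$. Then $u^+y'=[a^+,u^+]y'\in\g P_\cL=Q$.

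\emph{It is injective.} If $u^+y\in Q$, then $\g y\subset Q$, by \eqref{onD} and
because $zQ=Q$. So $v$ is smooth and $\lambda=0$.

\emph{It is $B$-equivariant.} Let $b\in B$, and write $bu^+b^{-1}=\delta u^+$
with $\delta\in\qp^*$. The form $b\lambda$ is represented by $\delta\,bv$, and
$u^+(\delta\,by)=b\,u^+y$.

By Lemma~\ref{closed}, the map $\pi^*\simeq P_{\cL'}/Q\to Z/P_\cL$ is nonzero.
Its transpose $\sigma\to\pi$ is thus surjective, and it splits:
$\sigma=\pi\oplus\sigma'$. Since $j(\pi)\cap j(\sigma')=0$, property (K) gives
$\sigma'=0$. By reflexivity, $P_{\cL'}/Q\to Z/P_\cL$ is an isomorphism.
\end{proof}

\begin{theorem}\label{H1}
There is a $G$-isomorphism $Z/Q\simeq M_{\dR}\otimes_L\pi^*$ that sends
$P_\cL/Q$ onto $\cL\otimes\pi^*$ for every $\cL$. It is unique up to a scalar.
\end{theorem}

\begin{proof}
By Proposition~\ref{two}, we have $Z/Q=H\otimes\pi^*$, where
$H=\Hom_G(\pi^*,Z/Q)$ has dimension $2$. Moreover $P_\cL/Q=H_\cL\otimes\pi^*$
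for pairwise distinct lines $H_\cL\subset H$. Consider the linear map
\[
Z\to N/tN=(\cR/t)\otimes M_{\dR},\qquad c\mapsto t^{-1}\Res_{\zp}c(u^+).
\]
On $P_\cL$ it is $x\mapsto x_1\bmod tN$. So it kills $Q$, and by \eqref{berger}
it sends $P_\cL$ into $(\cR/t)\otimes\cL$. It is nonzero by
Corollary~\ref{notinS}, because $P_\cL$ is stable under $w$.

Evaluate this map on a suitable vector of $\pi^*$ and compose with a suitable
linear form on $\cR/t$ (continuity plays no role here). We obtain a nonzero
linear map $\kappa:H\to M_{\dR}$ with $\kappa(H_\cL)\subset\cL$ for all $\cL$.
If the image of $\kappa$ were a line $\cL_0$, then $\kappa$ would kill all the
$H_\cL$ with $\cL\neq\cL_0$, and these span $H$. So $\kappa$ is bijective, and
$\kappa\otimes1$ is the required isomorphism. Uniqueness holds because an
automorphism of $M_{\dR}$ that preserves every line is a scalar.
\end{proof}

\subsection{Proofs of Theorems~\ref{main1} and~\ref{main2}}

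\begin{proposition}\label{iso}
Every nonzero $G$-morphism $\Phi:Q\to E$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem~\ref{surjective} and the open mapping theorem, it suffices to prove
that $Q_0=\ker\Phi$ is zero. By \eqref{W}, composition with $\Phi$ gives a
$G$-morphism $\tilde\Phi:Z\to W$, which equals $d\circ\Phi$ on $Q$.

The induced map $Z/Q\to W/dE$ is injective. Indeed, its kernel is a closed
$G$-stable subspace of $M_{\dR}\otimes\pi^*$. If it were nonzero, it would
contain $\cL\otimes\pi^*$ for some line $\cL$. Then
$\tilde\Phi(P_\cL)\subset dE$ by Theorem~\ref{H1}. So $\tilde\Phi$ would vanish
on $P_\cL$ by Lemma~\ref{liouville}, and $\Phi$ would be zero.

Let $q\in Q_0$, and let $c\in Z$ be the cocycle with $c(u^+)=q$. By
Lemma~\ref{cocycles} we have $\tilde\Phi(c)=0$. So $c$ is a coboundary, and
$q=u^+q'$ with $q'\in Q$. Since $u^+$ is injective on $E$, we have $q'\in Q_0$.
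Thus $Q_0=u^+Q_0$.

Fix $r$ as in \eqref{radius}. For $q\in Q_0$ we obtain $q_1\in t^kN^r$ for every
$k$. The function $t$ has a zero on the connected annulus $0<v_p(T)\le r$, so
$q_1=0$. The same argument for $wq$ gives $q_2=0$. Hence $Q_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Corollary~\ref{Phi} and Proposition~\ref{iso} give an isomorphism
$\Phi:Q\to E$. By (C) and \eqref{PQ}, its transpose is the required isomorphism
for every $\Pi\in\mathcal V(\pi)$.

Let $\Phi'$ be another isomorphism. Then $\Phi^{-1}\Phi'$ acts on the plane
$H=\Hom_G(\pi^*,H^1(\g,Q))$. It has an eigenvalue $c$ in a finite extension $L'$
of $L$. Over $L'$, the map $\Phi'-c\Phi$ is not an isomorphism. So it is zero by
Proposition~\ref{iso}, and then $c\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The isomorphism $\Phi$ induces an isomorphism $\tilde\Phi:Z\to W$ that carries
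$Q$ onto $dE$. A nonzero alternating form on $M_{\dR}$ identifies $M_{\dR}$ with
$M_{\dR}^*$, and each line $\cL$ with $\cL^\perp$. Theorem~\ref{H1} therefore
gives
\[
H^1_{\dR}(\Sigma_n)^\rho=W/dE\simeq Z/Q\simeq M_{\dR}^*\otimes_L\pi^* .
\]
Each of the three choices involved is unique up to a scalar. The preimage of
$\cL^\perp\otimes\pi^*$ in $W$ is $\tilde\Phi(P_\cL)$. The map $\tilde\Phi$
identifies the resulting exact sequence with $0\to Q\to P_\cL\to\pi^*\to0$. This
is the dual of $0\to\pi\to\Pi_\cL^{\an}\to E^*\to0$, the sequence given by
Theorem~\ref{main1}.
\end{proof}

\end{document}
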